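\documentclass[reqno,10pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfT}{\mathsf T}
\newcommand{\cd}{\mathfrak c}
\newcommand{\bhm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\slg}{\slashed g}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
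\newcommand{\CI}{\cC^\infty}
\newcommand{\CIc}{\cC^\infty_{\mathrm c}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\Hb}{\bar H_{\mathrm b}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newcommand{\pfstep}[1]{$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Constraint damping via an energy current]{Constraint damping on subextremal Kerr spacetimes via an energy current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hintz recently proved that large constraint damping makes the constraint propagation wave operator on any subextremal Kerr spacetime mode stable, with an arbitrarily wide indicial gap at zero energy. We give a short proof of this theorem. The damping term is a symmetric hyperbolic system of acoustic type, and we choose the damping 1-form so that this system is positive in the sense of Friedrichs. The divergence theorem, applied to one explicit current, then excludes all non-decaying modes. The sharp indicial gap follows from a lower bound for the real part of a rational function. No semiclassical analysis is used.
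\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SI}

This paper concerns the wave equation obeyed by violations of the gauge condition in hyperbolic reductions of the Einstein equation. On a spacetime $(M,g)$ of signature $(-,+,+,+)$, write $\delta_g^*$ for the symmetric gradient, $\delta_g=-\dv$ for the negative divergence, and $\sfG_g=\mathrm{Id}-\frac12 g\tr_g$. Let $\cC\colon T^*M\to S^2T^*M$ be a bundle map. If $\Ric(g)=(\delta_g^*+\cC)\Upsilon$ for a gauge 1-form $\Upsilon$, then by the second Bianchi identity $\Upsilon$ lies in the kernel of the \emph{constraint propagation wave operator} $\Box_g^\cC=2\delta_g\sfG_g(\delta_g^*+\cC)$. \emph{Constraint damping} means choosing $\cC$ so that elements of this kernel decay in time. We consider
\begin{equation}
\label{EqIOp}
  P:=\Box_g^{\cC_h},\qquad \cC_h\omega=h^{-1}\bigl(2\cd\otimes_s\omega-(1-e)g\,\iota_{\cd^\sharp}\omega\bigr),
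\end{equation}
where $\cd$ is a timelike 1-form and $e,h>0$ are small. Our aim is a short proof of the following result of Hintz \cite[Theorem~1.1]{HintzCD}.

\begin{thm}[Mode stability: rough form]
\label{ThmI}
  Let $g$ be a Kerr metric with parameters $|a|<\bhm$, and let $v\in(0,1)$. For every sufficiently small $e>0$ there is a smooth stationary timelike 1-form $\cd$, with $\cd=r^{-1}(\dd t-v\,\dd r)$ for large $r$, which has the following property. Given $C_0>0$, there is $h_0\in(0,1)$ such that for $0<h<h_0$:
  \begin{enumerate}
  \item{\rm (Mode stability.)} $P$ has no nonzero outgoing mode solution with frequency $\sigma\neq 0$, $\Im\sigma\geq 0$.
  \item{\rm (Enhanced mode stability at zero energy.)} $P$ has no nonzero smooth stationary solution whose Cartesian components are $\cO(r^{C_0})$.
  \end{enumerate}
\end{thm}

We also prove the precise form \cite[Theorem~6.2]{HintzCD}, which adds the location of the indicial roots and the invertibility of the zero energy operator; see Theorem~\ref{ThmT}. In our version, $e$ and $\cd$ do not depend on $C_0$.

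\subsection{Context and motivation}

Constraint damping originates in numerical relativity, in the work of Brodbeck--Frittelli--H\"ubner--Reula \cite{BFHR} and Gundlach--Mart\'in-Garc\'ia--Calabrese--Hinder \cite{GMCH}. Damping of the form~\eqref{EqIOp} with large $h^{-1}$ was analyzed by Hintz--Vasy \cite[\S8]{HV} on slowly rotating Kerr--de~Sitter spacetimes, and by Hintz--Petersen--Vasy \cite[\S4]{HPV} on all subextremal ones. On Kerr, a small $\cC$ suffices if at zero energy one only considers modes that decay in space \cite{HHV,HintzGlue}. Part~(2) of Theorem~\ref{ThmI} does need a large $\cC$, and it is an input for the nonlinear stability proof \cite{HintzKerr}.

To our knowledge, the only previous proof of Theorem~\ref{ThmI} is that of \cite{HintzCD}. Like \cite{HV,HPV}, it treats $h^2P$ as a semiclassical operator. Estimates are propagated along the light cone and through three critical sets in the zero section, using a semiclassical 3b-calculus on a compactified spacetime, and are then combined with energy estimates. The indicial roots are located separately, by following the zeros of a sextic polynomial through nine asymptotic regimes.

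We borrow three ideas from these papers. The first is the fiber inner product which symmetrizes the damping term \cite[Lemma~8.13]{HV}, \cite[\S3]{HintzCD}. The second is to let the flow of $-\cd^\sharp$ diverge from a coordinate sphere. The third is the use of a transport equation to bound outgoing modes at infinity \cite[\S6]{HintzCD}. No result of these papers is assumed. We do not treat the results of \cite{HintzCD} that lie outside its main theorem, namely solvability on 3b-Sobolev spaces, the count of the indicial roots, and its Appendix~B.

\subsection{Elements of the proof}

Write $\cd^\sharp=-NU$, where $N>0$ and $U$ is a future unit timelike vector field. For the unknown $\psi=N\omega$, the operator $P$ takes the form $\Box+2h^{-1}NL$, up to $h$-independent lower order terms. Here $L$ is an acoustic system with background velocity $U$ and sound speed $\sqrt{e/(2-e)}$.

{\bf One multiplier.} Since sound is slower than light, this is a relaxation problem satisfying the subcharacteristic condition of Whitham \cite{Whitham} and Liu \cite{Liu}; cf.\ the model of Jin--Xin \cite{JinXin}. We use the classical multiplier for such problems and for damped waves, $\psi+hN^{-1}U\psi$, times a stationary weight. The resulting current is future causal by completion of a square. Its divergence has a sign as soon as $L$ is positive in the sense of Friedrichs \cite{Friedrichs} for this weight. This pointwise computation replaces the semiclassical analysis.

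{\bf A steep boost.} Where $U$ crosses the level sets of $r$ supersonically, any sufficiently steep radial weight gives positivity. But $U$ must point inwards at the horizon and outwards at infinity. We let it turn around within a thin layer at $r=3\bhm$. There the geometry only contributes lower order terms, and with an essentially Gaussian weight the main term is positive, again by completion of squares. At infinity the weight may be any large power of $r^{-1}$. Thus growing stationary solutions are excluded directly, and Theorem~\ref{ThmI} requires neither indicial roots nor microlocal analysis.

{\bf One inequality for the indicial roots.} We do not locate the roots. We divide the characteristic polynomial by two explicit factors and show that the quotient has positive real part in the desired gap, for all spherical harmonics at once.

\subsection{Outline}

\begin{itemize}
\item In \S\ref{SK}, we fix notation and recall two standard regularity results.
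\item In \S\ref{SC}, we symmetrize the damping term and prove the energy inequality.
\item In \S\ref{SW}, we construct $\cd$ and the weight.
\item In \S\ref{SM}, we prove the indicial gap.
\item In \S\ref{ST}, we deduce both forms of the main theorem.
\item Appendix~\ref{SR} contains a routine commutator argument at fixed $h$. It is needed only for the invertibility statement in the precise form.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kerr metric and function spaces}
\label{SK}

\subsection{The metric}

Put $\Delta=r^2-2\bhm r+a^2$, $\varrho^2=r^2+a^2\cos^2\theta$, and $r_+=\bhm+\sqrt{\bhm^2-a^2}\in(\bhm,2\bhm]$. In ingoing Kerr coordinates $(\tilde t,r,\theta,\tilde\phi)$,
\begin{equation}
\label{EqKMet}
  \varrho^2g^{-1}=\Delta\pa_r^2+2\bigl((r^2+a^2)\pa_{\tilde t}+a\pa_{\tilde\phi}\bigr)\otimes_s\pa_r+\pa_\theta^2+\frac{(\pa_{\tilde\phi}+a\sin^2\theta\,\pa_{\tilde t})^2}{\sin^2\theta},
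\end{equation}
and the coordinate vector field $-\pa_r$ is future null. As in \cite[\S2.1]{HintzCD}, we subtract smooth functions of $r$ from $\tilde t,\tilde\phi$ to obtain coordinates $t,\phi$ which equal the Boyer--Lindquist ones for large $r$, and for which $-\nabla t$ is future timelike everywhere. Let $x\in\R^3$ have polar coordinates $(r,\theta,\phi)$, and set
\[
  M=\R_t\times\{r\geq\bhm\},\qquad X=[\bhm,\infty]_r\times\Sph^2.
\]
Elements of $\CI(X)$ are stationary functions that are smooth in $r^{-1}\in[0,\bhm^{-1}]$ and the angles. The components of $g$ and $g^{-1}$ in the coordinates $(t,x)$ lie in $\CI(X)$ and take their Minkowskian values at $r=\infty$. The volume density is $|\dd g|=\varrho^2|\dd t\,\dd r\,\dd\slg|$, where $\slg$ is the round metric.

We write $\la\cdot,\cdot\ra$ for $g$, and use it to identify vectors and covectors. We have $\la\nabla r,\nabla r\ra=\Delta/\varrho^2\leq 1$, and $\nabla r$ is future causal for $r\leq r_+$. So a future causal vector $J$ satisfies
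\begin{equation}
\label{EqKCausal}
  Jt\geq 0\ \ \text{everywhere},\qquad Jr\leq 0\ \ \text{for}\ r\leq r_+,
\end{equation}
with strict inequalities if $J$ is timelike. In $r>r_+$, the gradient of the Boyer--Lindquist time $\ft$ is timelike and orthogonal to $\nabla r$.

\subsection{Stationary operators}

Let $\Diffb^m$ be the space of matrix-valued differential operators of order $m$ generated by the $r\pa_{x^j}$ over $\CI(X)$. We write $u\in\cA^\gamma$ if $(r\pa_x)^\alpha u=\cO(r^{-\gamma})$ as $r\to\infty$ for all $\alpha$. For $s\in\N_0$, the space $\Hb^{s,\ell}$ has the squared norm
\[
  \|u\|_{s,\ell}^2=\sum_{|\alpha|\leq s}\int_{r>\bhm}|r^\ell(r\pa_x)^\alpha u|^2\,\dd x.
\]
The space $\Hb^{-s,-\ell}$ is the dual of the closure of $\CIc(\{r>\bhm\})$ in this norm, and non-integer orders are defined by interpolation. These are the usual weighted b-Sobolev spaces of distributions that are extendible at $r=\bhm$.

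Let $Q\in r^{-2}\Diffb^2$ have as its principal symbol the restriction of $g^{-1}$ to spatial covectors. The main example is the \emph{zero energy operator} $\wh P(0)$, the restriction of $P$ to stationary 1-forms. At $\xi\,\dd r+\eta$, $\eta\in T^*\Sph^2$, in the coordinates of~\eqref{EqKMet}, this symbol is $\varrho^{-2}q$ with
\begin{equation}
\label{EqKq}
  q=\Delta\xi^2+2a\xi\eta_{\tilde\phi}+|\eta|^2\geq r(r-2\bhm)\xi^2.
\end{equation}
So $Q$ is elliptic in $r>2\bhm$, and strictly hyperbolic with time function $r$ in $r<r_+$.

Freeze the coefficients of $r^2Q$ at $r=\infty$ and let the result act on $r^{-\lambda}u$, $u\in\CI(\Sph^2)$. This gives a holomorphic family of elliptic operators on $\Sph^2$. The \emph{indicial roots} are the poles $\lambda$ of its inverse, that is, the values for which it has a kernel. A root is \emph{simple} if the pole has order one. The following standard facts are not used for Theorem~\ref{ThmI}.
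\begin{enumerate}
\item[(E)] \emph{Elliptic theory at infinity} \cite[Chapters~4--5]{MelroseAPS}. Each strip $|\Re\lambda|\leq C$ contains finitely many indicial roots. Suppose that $\ell_0\leq\ell$ and that no root has real part in $[\ell_0+\frac32,\ell+\frac32]$. If $u\in\Hb^{s_0,\ell_0}$ is supported in $r\geq 3\bhm$ and $Qu\in\Hb^{s-2,\ell+2}$, then $u\in\Hb^{s,\ell}$.
\item[(H)] \emph{Hyperbolic theory in the black hole} \cite[\S23.2]{Hormander}. If $u\in\Hb^{s_0,0}$ is supported in $r\leq r_1<r_+$ and $Qu\in\Hb^{s-1,0}$, then $u\in\Hb^{s,0}$. (This is existence and uniqueness for the Cauchy problem, after extending $Q$ and $Qu$ across $r=\bhm$.)
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An energy inequality for large constraint damping}
\label{SC}

Let $U$ be a future unit timelike vector field with Cartesian components in $\CI(X)$, and let $N\in r^{-1}\CI(X)$ with $rN>0$ on $X$. We take $\cd=-NU$. Gram--Schmidt orthonormalization of $U,\pa_{x^1},\pa_{x^2},\pa_{x^3}$ gives a frame $E_0=U,E_1,E_2,E_3$ with components in $\CI(X)$. From now on we identify a 1-form
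\begin{equation}
\label{EqCSplit}
  \psi=\frac{p}{\sqrt e}\,U+\beta,\qquad \beta=\sum_{j=1}^3\beta_jE_j,
\end{equation}
with the vector $(p,\beta_1,\beta_2,\beta_3)$. The Euclidean inner product and norm of such vectors are written $\psi\cdot\psi'$ and $|\psi|$. All our spacetime operators have real coefficients, so we compute with real $\psi$. For complex $\psi$, quadratic expressions are summed over the real and imaginary parts.

Let $\Box=-\dv\nabla$ be the scalar wave operator, acting on each component. By a \emph{remainder} we mean an $h$-independent operator $r^{-1}\sum R^\mu E_\mu+r^{-2}R'$ whose matrices $R^\mu,R'$ have entries in $\CI(X)$.

\subsection{The damping term as a symmetric system}

\begin{lemma}[Structure of $P$]
\label{LemmaCSymm}
  Let $0<e\leq\frac1{12}$. There is a remainder $R_0$ with
  \begin{equation}
  \label{EqCP}
    P\omega=\Box\omega+R_0\omega+2h^{-1}L(N\omega).
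  \end{equation}
  Here $L$ is independent of $h$ and has the form
  \begin{equation}
  \label{EqCL}
    L=\sum_{\mu=0}^3A^\mu E_\mu+r^{-1}A',\qquad A^0\geq 1,\quad\sum_{j=1}^3\|A^j\|^2\leq\tfrac14,
  \end{equation}
  where the $A^\mu$ are constant symmetric matrices and $A'$ has entries in $\CI(X)$. Moreover, if we define
  \begin{equation}
  \label{EqCFS}
    F=\tfrac12\sum_\mu(A^\mu\psi\cdot\psi)E_\mu,\qquad S=\psi\cdot L\psi-\dv F,
  \end{equation}
  then
  \begin{align}
  \label{EqCF}
    F&=\tfrac12\bigl((2-e)p^2+|\beta|^2\bigr)U+\sqrt e\,p\beta,\\
  \label{EqCS}
    S&=\tfrac12\bigl((2+e)p^2+|\beta|^2\bigr)\dv U+\la\nabla_\beta U,\beta\ra+\frac{2+e}{\sqrt e}\,p\la\nabla_UU,\beta\ra.
  \end{align}
\end{lemma}
\begin{proof}
  Since $\Ric(g)=0$, the operator $2\delta_g\sfG_g\delta_g^*$ is $-\nabla^\mu\nabla_\mu$, which in our frame is $\Box$ plus a remainder. As $h\sfG_g\cC_h\omega=2\cd\otimes_s\omega-e\la\cd,\omega\ra g$, we get~\eqref{EqCP} with
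  \begin{equation}
  \label{EqCLDef}
    L\psi=\dv\bigl(U\otimes\psi+\psi\otimes U-e\la U,\psi\ra g\bigr).
  \end{equation}
  The tensor in parentheses equals $\frac{2p}{\sqrt e}U\otimes U+\sqrt e\,pg+U\otimes\beta+\beta\otimes U$. Let $\perp$ denote the projection to $U^\perp$. Using $\la\nabla_U\beta,U\ra=-\la\nabla_UU,\beta\ra$, we find that the $p$- and $\beta$-components of $L\psi$ are
  \begin{gather*}
    (2-e)Up+\sqrt e\dv\beta+2p\dv U+\sqrt e\,\la\nabla_UU,\beta\ra,\\
    (\nabla_U\beta+\sqrt e\,\nabla p)^\perp+(\dv U)\beta+\nabla_\beta U+\tfrac{2}{\sqrt e}\,p\nabla_UU.
  \end{gather*}
  Hence $A^0=\diag(2-e,1,1,1)$, and $A^j$ has the entry $\sqrt e$ in positions $(0,j)$ and $(j,0)$ and zeros elsewhere. This gives~\eqref{EqCL} and~\eqref{EqCF}. Pairing the two components with $(p,\beta)$ and subtracting $\dv F$ gives~\eqref{EqCS}.
\end{proof}

Write $A(\zeta)=\sum\zeta(E_\mu)A^\mu$. By~\eqref{EqCL} and Cauchy--Schwarz,
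\begin{equation}
\label{EqCSub}
  A(\zeta)/\zeta(E_0)\geq\tfrac12\qquad\text{for all causal covectors}\ \zeta\neq 0.
\end{equation}

\subsection{The current}

We shall apply the next result also to the adjoint of $P$, so we state it for general $L$, and we allow $E_0$ to be past directed. Put $|\pa\psi|^2=\sum_\mu|E_\mu\psi|^2$, and let
\[
  \sfT_{\mu\nu}=\pa_\mu\psi\cdot\pa_\nu\psi-\tfrac12g_{\mu\nu}\,\pa^\kappa\psi\cdot\pa_\kappa\psi
\]
be the sum of the stress--energy tensors of the four components of $\psi$.

\begin{prop}[Energy inequality]
\label{PropCEnergy}
  Let $(E_\mu)$ be an orthonormal frame with components in $\CI(X)$ and with $E_0$ timelike. Let $L$ be any operator of the form~\eqref{EqCL}, and define $F,S$ by~\eqref{EqCFS}. Suppose that $\Phi=\Phi(r)$ is smooth, that $r\Phi'$ is bounded, and that
  \begin{equation}
  \label{EqCPos}
    S+F\Phi\geq r^{-1}|\psi|^2\qquad\text{for all}\ \psi.
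  \end{equation}
  Let $\cP=\Box+2h^{-1}NL+R$, where $R$ is a remainder. Set $w=N^{-1}\exp(-\Phi)$, $\tau=h/N$, and
  \begin{equation}
  \label{EqCJ}
    J=w\bigl(2\tau^{-1}F-\psi\cdot\nabla\psi-\tau\,\sfT(E_0,\cdot)\bigr).
  \end{equation}
  Then $J$ lies in the closed causal cone containing $E_0$. Moreover, there is a constant $C$ such that for all sufficiently small $h$ and all smooth $\psi$,
  \begin{equation}
  \label{EqCEnergy}
    \dv J+\tfrac18w\bigl(|\pa\psi|^2+r^{-2}|\psi|^2\bigr)\leq Ch\,wr^2|\cP\psi|^2.
  \end{equation}
\end{prop}
\begin{proof}
  \pfstep{Causal character.} Let $n=E_0+\sum n_jE_j$ with $\sum n_j^2\leq 1$. Then $-\la F,n\ra\geq\frac14|\psi|^2$ by~\eqref{EqCSub}, and
  \[
    \sfT(E_0,n)=\tfrac12|\pa\psi|^2+E_0\psi\cdot\sum n_jE_j\psi\geq\tfrac12|n\psi|^2.
  \]
  Therefore $-\la J,n\ra\geq\frac{w}{2\tau}|\psi+\tau\,n\psi|^2\geq 0$, which is the first claim.

  \pfstep{Divergence.} We multiply $\cP\psi=\Box\psi+2\tau^{-1}L\psi+R\psi$ by $w(\psi+\tau E_0\psi)$. Put $|\pa'\psi|^2=\sum_{j=1}^3|E_j\psi|^2$, and let $\mathrm{Err}$ stand for terms bounded by an $h$-independent multiple of
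  \[
    w\bigl(r^{-1}|\psi||\pa\psi|+r^{-2}|\psi|^2+h|\pa\psi|^2\bigr).
  \]
  Note that $\tau$ is comparable to $hr$, that $\nabla w=\cO(w/r)$, and that $\nabla(w\tau E_0)=\cO(hw)$. The contribution of $R\psi$ is thus of type $\mathrm{Err}$. Using $\dv\sfT=-\Box\psi\cdot\dd\psi$ in the second line and~\eqref{EqCL} in the third, the other four products are
  \begin{align*}
    w\psi\cdot\Box\psi&=-\dv(w\psi\cdot\nabla\psi)+w\bigl(|\pa'\psi|^2-|E_0\psi|^2\bigr)+\mathrm{Err},\\
    w\tau E_0\psi\cdot\Box\psi&=-\dv\bigl(w\tau\,\sfT(E_0,\cdot)\bigr)+\mathrm{Err},\\
    2wE_0\psi\cdot L\psi&\geq w\bigl(2|E_0\psi|^2-|E_0\psi||\pa'\psi|\bigr)+\mathrm{Err},\\
    2w\tau^{-1}\psi\cdot L\psi&=\dv(2w\tau^{-1}F)+2w\tau^{-1}(S+F\Phi).
  \end{align*}
  The last line holds since $w\tau^{-1}=h^{-1}\exp(-\Phi)$. Summing and using~\eqref{EqCPos}, we get for some $c>0$
  \[
    w(\psi+\tau E_0\psi)\cdot\cP\psi\geq\dv J+w\bigl(\tfrac12|\pa\psi|^2+ch^{-1}r^{-2}|\psi|^2\bigr)+\mathrm{Err}.
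  \]
  For small $h$, half of the middle term on the right absorbs $\mathrm{Err}$. By Young's inequality, the left-hand side is at most a quarter of that term plus $Chwr^2|\cP\psi|^2$. This proves~\eqref{EqCEnergy}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Choice of the constraint damping 1-form and the weight}
\label{SW}

\begin{prop}[Existence of suitable $U$ and $\Phi$]
\label{PropW}
  Let $v\in(0,1)$. For every sufficiently small $e>0$ there is a vector field $U$ as in \S\ref{SC}, equal to a positive multiple of $-(\dd t-v\,\dd r)^\sharp$ for large $r$, with the following property. For every sufficiently large $K$ there is a smooth $\Phi(r)$, with $\Phi'=K/r$ for $r\geq 5\bhm$, for which the quantities~\eqref{EqCF}--\eqref{EqCS} satisfy~\eqref{EqCPos}.
\end{prop}
\begin{proof}
  \pfstep{The vector field.} In $r>r_+$, let $n_0$ and $n_1$ be the unit vectors in the directions of $-\nabla\ft$ and $\nabla r$. For $\chi\in\R$, consider the boosted vector field
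  \[
    U_\chi=(\cosh\chi)n_0+(\sinh\chi)n_1,\qquad U_\chi r=|\nabla r|\sinh\chi.
  \]
  Being future timelike with a given sign of the $r$-component is a convex condition. So we can glue such fields by partitions of unity in $r$ and then normalize them. By~\eqref{EqKCausal}, the field $-\nabla t$ has negative $r$-component near $\{r\leq r_+\}$. Gluing it to $U_{-1}$ gives a unit field $U^-$ with $U^-r<0$ which equals $U_{-1}$ for $r\geq\frac52\bhm$. For large $r$, the field $-(\dd t-v\,\dd r)^\sharp$ is future timelike with $r$-component $v\Delta/\varrho^2$. Gluing it to $U_1$ gives a unit field $U^+$ on $r\geq\frac52\bhm$ with $\inf U^+r>0$ which equals $U_1$ for $r\leq 4\bhm$.

  Fix an odd $\chi_0\in\CI(\R)$ with $0\leq\chi_0'\leq 1$, with $\chi_0'=1$ on $[0,\frac12]$, and with $\chi_0=1$ on $[2,\infty)$. For $0<\delta<\bhm/4$, put $\chi(r)=\chi_0((r-3\bhm)/\delta)$ and
  \[
    U=U_{\chi(r)}\ \ \text{in the \emph{layer}}\ |r-3\bhm|\leq 2\delta,\qquad U=U^\pm\ \ \text{for}\ \pm(r-3\bhm)\geq 2\delta.
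  \]
  This is smooth. We call $|r-3\bhm|\leq\delta/2$ the \emph{core}. In the core we have $\chi'=\delta^{-1}$, and outside it we have $|\chi|\geq\frac12$.

  \pfstep{The flow is supersonic outside the core.} There is $c_0\in(0,1)$, independent of $\delta$, such that $(\sgn\chi)Ur\geq c_0$ outside the core. There, $|(\nabla r)^\perp|^2\leq 1+(Ur)^2\leq 2c_0^{-2}(Ur)^2$. Fix any $0<e\leq c_0^2/12$. Then $|\sqrt e\,p\,\beta r|\leq\frac14|Ur||\psi|^2$, so~\eqref{EqCF} gives
  \begin{equation}
  \label{EqWSuper}
    (\sgn\chi)Fr\geq\tfrac14c_0|\psi|^2\qquad\text{outside the core}.
  \end{equation}
  In the rest of the proof, constants may depend on $e$, but not on $\delta$ or $K$.

  \pfstep{The weight.} Let $K\geq\bhm/\delta$. Define $\Phi$ up to a constant by
  \[
    \Phi'=\frac{2\tanh\chi}{e\delta}\ \ \text{for}\ r\leq 4\bhm,\qquad\Phi'=\frac Kr\ \ \text{for}\ r\geq 5\bhm,
  \]
  and by a smooth convex combination of these in between. Outside the layer, $(\sgn\chi)\Phi'\geq\bhm/(\delta r)$. Also $|S|\leq Cr^{-1}|\psi|^2$ there, since $U^\pm$ do not depend on $\delta$. By~\eqref{EqWSuper}, the inequality~\eqref{EqCPos} holds outside the layer when $\delta$ is small.

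  \pfstep{Positivity in the layer.} Let $\nu=(\sinh\chi)n_0+(\cosh\chi)n_1$, a unit vector orthogonal to $U$. Put
  \[
    b=\la\beta,\nu\ra,\qquad\Gamma=|\nabla r|\cosh\chi,\qquad y=\frac{\tanh\chi}{\sqrt e}.
  \]
  Then $\nabla_ZU=\chi'(Zr)\nu+\cO(|Z|)$ for all vectors $Z$. Furthermore $\nu r=\Gamma$, $Ur=\sqrt e\,y\Gamma$, and $\beta r=b\Gamma$. From~\eqref{EqCF}--\eqref{EqCS} we obtain
  \begin{align*}
    S&=\chi'\Gamma\Bigl[\tfrac{2+e}2p^2+\tfrac12|\beta|^2+b^2+(2+e)ypb\Bigr]+\cO(|\psi|^2),\\
    G:=\delta\,F\Phi&=\Gamma\Bigl[y^2\bigl((2-e)p^2+|\beta|^2\bigr)+2ypb\Bigr].
  \end{align*}
  Since $|b|\leq|\beta|$, the sum of the two square brackets is at least
  \[
    (p+yb)^2+(b+yp)^2+\tfrac e2p^2+\tfrac12|\beta|^2+(1-e)y^2p^2+eypb.
  \]
  This is at least $\frac e2|\psi|^2$, because $|ypb|\leq y^2p^2+\frac14|\beta|^2$. Now write
  \[
    S+F\Phi=(S+\chi'G)+(\delta^{-1}-\chi')G.
  \]
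  The first summand is at least $(c\chi'-C)|\psi|^2$ for some $c>0$. The factor $\delta^{-1}-\chi'$ is nonnegative and vanishes in the core, while $G\geq c|\psi|^2$ outside the core by~\eqref{EqWSuper}. Hence $S+F\Phi\geq(c\delta^{-1}-C)|\psi|^2$ in the layer. It remains to fix $\delta$ small enough.
\end{proof}

Given $U$, we choose $N$ as in \S\ref{SC} so that $\cd=-NU$ equals $r^{-1}(\dd t-v\,\dd r)$ for large $r$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Indicial roots of the zero energy operator}
\label{SM}

The indicial roots of $\wh P(0)$ only depend on its coefficients at $r=\infty$. In this section we may therefore take $g$ to be the Minkowski metric and $-\cd=V:=r^{-1}(-\dd t+v\,\dd r)$. Let $Y$ be a spherical harmonic of degree $l$, and let $\star$ be the Hodge star on $\Sph^2$. We call
\begin{equation}
\label{EqMTypes}
  r^{-\lambda}\bigl(u_0Y\dd t+u_1Y\dd r+u_2\,r\,\dd Y\bigr),\qquad\text{resp.}\qquad r^{-\lambda}\,r\star\dd Y,
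\end{equation}
1-forms of \emph{scalar type $l$}, resp.\ \emph{vector type $l$}. For $l=0$, the coefficient $u_2$ and the vector type are absent. By the Hodge decomposition on $\Sph^2$, every homogeneous 1-form has an orthogonal expansion into these. We shall see that $P$ preserves each type, so the types can be studied separately.

\begin{prop}[Indicial gap]
\label{PropM}
  Let $0<e\leq v^2/5$, and let $h>0$ be so small that
  \[
    e':=e-(v+h)(ev+h)\geq 0.
  \]
  Then $\lambda=1$ is the only indicial root in the strip $1-\frac{v}{2h}\leq\Re\lambda\leq 1$. It occurs exactly in scalar types $0$ and $1$, and it is simple in both.
\end{prop}
\begin{proof}
  \pfstep{The indicial matrix.} Put $\mu=1-\lambda$, $\Lambda=l(l+1)$, and $D=\Lambda+\mu(1-\mu)$. Let $\omega$ be of scalar type, and put $u=u_0+vu_1$. By~\eqref{EqCLDef}, $P\omega$ is the sum of the nonnegative Euclidean Laplacian of $\omega$ and $2h^{-1}$ times
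  \begin{equation}
  \label{EqMDamp}
    \bigl((\dv V)\omega+\nabla_V\omega\bigr)+\bigl((\dv\omega)V+\nabla_\omega V\bigr)-e\,\dd\la V,\omega\ra.
  \end{equation}
  After multiplication by $r^2$, the Laplacian of $\omega$ has the coefficients
  \[
    \bigl(Du_0,\ (D+2)u_1-2\Lambda u_2,\ Du_2-2u_1\bigr)
  \]
  in~\eqref{EqMTypes}. We have $\dv V=vr^{-2}$, $\dv\omega=r^{-\lambda-1}((1+\mu)u_1-\Lambda u_2)Y$, and $\la V,\omega\ra=r^{-\lambda-1}uY$. So the three terms of~\eqref{EqMDamp}, multiplied by $r^2$, have the coefficients
  \[
    v\mu(u_0,u_1,u_2),\qquad(\mu u_1-\Lambda u_2)(-1,v,0)+(0,0,vu_2),\qquad eu\,(0,2-\mu,-1).
  \]
  Set $z=\frac h2D+v\mu$. The coefficients of $\frac h2r^2P\omega$ are then
  \begin{equation}
  \label{EqMMatrix}
    \begin{pmatrix}z&-vz-\mu&\Lambda\\ e(2-\mu)&z+v\mu+h&-(v+h)\Lambda\\ -e&-h&z+v\end{pmatrix}
    \begin{pmatrix}u\\ u_1\\ u_2\end{pmatrix}.
  \end{equation}
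  For $l=0$, only the upper left $2\times 2$ block is present. For $\omega$ of vector type, $\dv\omega$ and $\la V,\omega\ra$ vanish, and the same computation shows that $\frac h2r^2P$ is multiplication by $z+v$.

  The determinant of the $2\times 2$ block is $zf_0$, and that of the full matrix is $z(z+v)f$, where
  \[
    f_0=z+v\mu+h+ev(2-\mu)+\frac{e\mu(2-\mu)}z,\qquad f=f_0+\frac{e'\Lambda}{z+v}-\frac{eh\Lambda}{z(z+v)}.
  \]

  \pfstep{Vector type and scalar type $0$.} Write $\mu=\mu_1+i\mu_2$, so that the strip is $0\leq\mu_1\leq\frac v{2h}$. There,
  \begin{equation}
  \label{EqMz}
    \Re z\geq\tfrac h2(\Lambda+\mu_2^2)+\tfrac v2\mu_1,\qquad\Im z=\mu_2\bigl(v+\tfrac h2-h\mu_1\bigr),
  \end{equation}
  and the last factor is at least $\frac v2$. In particular $z+v\neq 0$, so there are no vector type roots. Also, $z$ vanishes only for $l=0$ and $\mu=0$, and then to first order. From~\eqref{EqMz} we get $0\leq\mu_1\leq\frac2v\Re z$ and $0\leq\mu_2\Im z\leq\frac2v(\Im z)^2$. Hence
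  \begin{align*}
    \Re\bigl(\mu(2-\mu)\bar z\bigr)&=(2\mu_1-\mu_1^2+\mu_2^2)\Re z+2(1-\mu_1)\mu_2\Im z\\
      &\geq-\mu_1\bigl(\mu_1\Re z+2\mu_2\Im z\bigr)\geq-\tfrac4v\mu_1|z|^2.
  \end{align*}
  Since $(1-e)v\geq 4e/v$, it follows that
  \begin{equation}
  \label{EqMf0}
    \Re f_0\geq\Re z+h+2ev>0.
  \end{equation}
  For $l=0$, the singularity of $f_0$ at $\mu=0$ is removable, and~\eqref{EqMf0} holds there by continuity. So $zf_0$ vanishes in the strip only at $\mu=0$, and to first order.

  \pfstep{Scalar type $l\geq 1$.} Now $\Lambda\geq 2$ and $\Re z\geq\frac h2\Lambda\geq h$. The numbers $z^{-1}$ and $(z+v)^{-1}$ have imaginary parts of the same sign, so
  \[
    \Re\frac1{z(z+v)}\leq\Re\frac1z\,\Re\frac1{z+v}\leq\frac2{h\Lambda}\Re\frac1{z+v},\qquad 0<\Re\frac1{z+v}\leq\frac1{v+h}.
  \]
  Therefore $\Re(f-f_0)\geq 2(e'-e)\Re\frac1{z+v}\geq-2(ev+h)$. With~\eqref{EqMz} and~\eqref{EqMf0}, this gives
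  \begin{equation}
  \label{EqMf}
    \Re f\geq\Re z-h\geq\tfrac h2(\Lambda-2+\mu_2^2)+\tfrac v2\mu_1.
  \end{equation}
  So $f$ can vanish only if $l=1$ and $\mu=0$. At that point $z=h$ and $f=2h+2ev+\frac{2(e'-e)}{v+h}=0$. The zero has order one, since~\eqref{EqMf} gives $f\geq\frac v2\mu$ for small $\mu>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mode stability and zero energy behavior}
\label{ST}

We use the notion of mode solution from \cite[Definition~6.1]{HintzCD}.

\begin{definition}[Outgoing]
  Let $r_*=r+2\bhm\log(r-2\bhm)$ and $\sigma\neq 0$. A 1-form $\exp(-i\sigma t)\omega_0(x)$ is \emph{outgoing} if $\omega_0$ is smooth in $r>\bhm$ and $\exp(-i\sigma r_*)\omega_0\in\cA^\gamma$ for some $\gamma\in\R$.
\end{definition}

\begin{thm}[Mode stability: precise form]
\label{ThmT}
  Let $|a|<\bhm$ and $v\in(0,1)$. Let $e>0$ be sufficiently small, and let $\cd$ be the 1-form constructed in \S\ref{SW}. Given $C_0>0$, there is $h_0\in(0,1)$ such that the following holds for $0<h<h_0$.
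  \begin{enumerate}
  \item{\rm (Nonzero frequencies.)} An outgoing solution of $P\omega=0$ with $\sigma\neq 0$, $\Im\sigma\geq 0$, vanishes.
  \item{\rm (Zero frequency.)} A stationary solution of $P\omega=0$ which is smooth in $r>\bhm$ and of size $\cO(r^{C_0})$ as $r\to\infty$ vanishes.
  \item{\rm (Indicial roots.)} Each indicial root of $\wh P(0)$ has $\Re\lambda<-C_0$ or $\Re\lambda\geq 1$, and the real parts accumulate only at $\pm\infty$. On the line $\Re\lambda=1$ there is only the root $\lambda=1$. It occurs exactly in scalar types $0$ and $1$, and it is simple in both.
  \item{\rm (Invertibility at zero energy.)} For $s\geq-C_0$ and $-C_0-\frac32\leq\ell<-\frac12$, the map
  \[
    \wh P(0)\colon\bigl\{\omega\in\Hb^{s,\ell}\colon\wh P(0)\omega\in\Hb^{s-1,\ell+2}\bigr\}\to\Hb^{s-1,\ell+2}
  \]
  is an isomorphism.
  \end{enumerate}
\end{thm}

Parts~(1) and~(2) are Theorem~\ref{ThmI}. For the proof, we require $e\leq\min(\frac1{12},\frac{v^2}5)$, and we fix $\Phi$ from Proposition~\ref{PropW} with $K\geq 2C_0+5$.

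\subsection{Absence of modes}

\begin{proof}[Proof of Theorem~\ref{ThmT}, parts (1) and (2)]
  By~\eqref{EqCP}, the operator $\cP=NPN^{-1}$ equals $\Box+2h^{-1}NL$ plus a remainder. So Proposition~\ref{PropCEnergy} applies to it for small $h$. In both parts, $\psi=N\omega$ solves $\cP\psi=0$ and has time dependence $\exp(-i\sigma t)$ with $\Im\sigma\geq 0$. We check below that
  \begin{equation}
  \label{EqTBound}
    |\psi|+|\pa\psi|=\cO(r^{C_0})\qquad\text{for}\ 0\leq t\leq 1,\ r\to\infty.
  \end{equation}

  \pfstep{The divergence theorem.} Let $\bhm<r_1<r_+$, and integrate~\eqref{EqCEnergy} over $\{0\leq t\leq 1,\ r_1\leq r\leq r_2\}$. The current $J$ is future causal and has time dependence $\exp(2t\Im\sigma)$. By~\eqref{EqKCausal}, the faces $t=0$ and $t=1$ together contribute
  \[
    \bigl(\exp(2\Im\sigma)-1\bigr)\int_{t=0}(Jt)\,\varrho^2\,\dd r\,\dd\slg\geq 0
  \]
  to the integral of $\dv J$, and the face $r=r_1$ contributes $-\int(Jr)\varrho^2\,\dd t\,\dd\slg\geq 0$. Since $w=\cO(r^{1-K})$ and $\tau=\cO(r)$, the face $r=r_2$ contributes $\cO(r_2^{2C_0+4-K})$, which tends to $0$ as $r_2\to\infty$. So the integral of $wr^{-2}|\psi|^2$ over $\{0\leq t\leq 1,\ r\geq r_1\}$ vanishes. As $r_1$ was arbitrary, $\omega=0$.

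  \pfstep{The bound~\eqref{EqTBound} for $\sigma=0$.} The bound on $\psi$ is assumed. The bound on $\pa\psi$ follows from interior elliptic estimates on unit balls, by~\eqref{EqKq}.

  \pfstep{The bound~\eqref{EqTBound} for $\sigma\neq 0$.} For large $r$, put $t_*=t-r_*$ and write $\psi=\exp(-i\sigma t_*)\psi_1$. Then $\psi_1\in\cA^{-n}$ for some $n\in\N_0$. Since $\Im\sigma\geq 0$, it suffices to show that $n$ can be lowered by one as long as $n\geq 1$. We have
  \[
    \exp(i\sigma t_*)\,\Box\,\exp(-i\sigma t_*)=\Box+2i\sigma\nabla t_*-i\sigma(\Box t_*)+\sigma^2\la\dd t_*,\dd t_*\ra.
  \]
  Here $\Box t_*\in r^{-1}\CI$, and $\la\dd t_*,\dd t_*\ra\in r^{-2}\CI$ by the choice of $r_*$. On stationary functions, $\nabla t_*$ acts as $-\pa_r$ modulo $r^{-2}\Diffb^1$. So the equation $\cP\psi=0$ reads
  \[
    -2i\sigma r^{-1}(r\pa_r+\Theta)\psi_1\in r^{-2}\Diffb^2\,\psi_1,\qquad\Theta=h^{-1}\bigl(rNA(\dd t_*)\bigr)\big|_{r=\infty}+\Theta_0,
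  \]
  where $\Theta_0$ is a smooth real matrix on $\Sph^2$ that is independent of $h$ and $\sigma$. Thus $\psi_2:=(r\pa_r+\Theta)\psi_1\in\cA^{-n+1}$.

  At $r=\infty$, the covector $\dd t_*$ is null and $Ut_*>0$. By~\eqref{EqCSub}, the symmetric part of $\Theta$ is at least $1$ once $h$ is small, independently of $\sigma$. Then $\|y^{-\Theta}\|\leq y^{-1}$ for $y\geq 1$, and by Duhamel's formula all angular derivatives of $y^{-\Theta}$ are $\cO(y^{-1/2})$. For fixed large $r_0$, the formula
  \[
    \psi_1(r)=(r/r_0)^{-\Theta}\psi_1(r_0)+\int_{r_0}^r(r/r')^{-\Theta}\psi_2(r')\,\frac{\dd r'}{r'}
  \]
  shows that $\psi_1$ and its angular derivatives are $\cO(r^{n-1})$. The equation $r\pa_r\psi_1=\psi_2-\Theta\psi_1$ extends this to derivatives along $r\pa_r$. Hence $\psi_1\in\cA^{-n+1}$.
\end{proof}

\subsection{The zero energy operator}

Part~(3) follows from Proposition~\ref{PropM} and the first statement in~(E). For part~(4), we use the following lemma, which is proved in Appendix~\ref{SR}.

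\begin{lemma}[Regularity]
\label{LemmaTReg}
  Let $k\in\N$ and $\ell_0\in\R$. For sufficiently small $h$, the following holds for all $s\geq-k$ and $\ell_0\leq\ell<-\frac12$. If $\omega\in\Hb^{-k,\ell_0}$ and $\wh P(0)\omega\in\Hb^{s-1,\ell+2}$, then $\omega\in\Hb^{s,\ell}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmT}, part (4)]
  Fix an integer $k\geq C_0$. Put $\kappa=\frac12(K-1)$ and $\ell_0=-\kappa-2\leq-C_0-4$, and let $h$ be small enough for Lemma~\ref{LemmaTReg}.

  \pfstep{Injectivity.} By the lemma, an element of the kernel lies in $\Hb^{s',-1}$ for all $s'$. It is therefore smooth and bounded, and it vanishes by part~(2).

  \pfstep{Surjectivity.} Take adjoints with respect to $|\dd g|$ and the Euclidean inner product of the components~\eqref{EqCSplit}. By~\eqref{EqCP}, $P^*=\Box+2h^{-1}NL^*+R_0^*$. The operator $L^*$ has the form~\eqref{EqCL} for the frame $(-E_\mu)$, and $\psi\cdot L^*\psi=-\dv F+S$. Passing to the adjoint thus replaces $(F,S)$ by $(-F,S)$, and~\eqref{EqCPos} continues to hold if we replace $\Phi$ by $-\Phi$. So Proposition~\ref{PropCEnergy} applies to $P^*$, with a weight $w$ comparable to $r^{K+1}$.

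  Let $\psi\in\CIc(\{r>\bhm\})$ be stationary, and integrate~\eqref{EqCEnergy} against $\varrho^2\,\dd r\,\dd\slg$. The divergence drops out. Writing $\tilde Q=r^2\wh P(0)^*$, we get
  \[
    \|\psi\|_{1,\kappa}\leq Ch^{1/2}\|\tilde Q\psi\|_{0,\kappa}.
  \]
  Now $\tilde Q=Q_2+h^{-1}Q_1$ with $h$-independent $Q_m\in\Diffb^m$. For $|\alpha|\leq j$ we have $[Q_m,(r\pa_x)^\alpha]\in\Diffb^{m+j-1}$. Applying the estimate to $(r\pa_x)^\alpha\psi$ and summing over $|\alpha|\leq j$ thus gives
  \[
    \|\psi\|_{j+1,\kappa}\leq C_jh^{1/2}\bigl(\|\tilde Q\psi\|_{j,\kappa}+\|\psi\|_{j+1,\kappa}+h^{-1}\|\psi\|_{j,\kappa}\bigr).
  \]
  For $j\leq k$ and small $h$, the middle term can be absorbed. By induction on $j$,
  \[
    \|\psi\|_{k+1,\kappa}\leq C_h\|\wh P(0)^*\psi\|_{k,\kappa+2}.
  \]
  Let $f\in\Hb^{s-1,\ell+2}\subset\Hb^{-k-1,-\kappa}$. By the last estimate, the functional $\wh P(0)^*\psi\mapsto(\psi,f)_{L^2}$ is well-defined and bounded for the norm $\|\cdot\|_{k,\kappa+2}$. The Hahn--Banach theorem yields $\omega\in\Hb^{-k,\ell_0}$ with $\wh P(0)\omega=f$, and Lemma~\ref{LemmaTReg} gives $\omega\in\Hb^{s,\ell}$. The inverse is bounded by the open mapping theorem.
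\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Lemma~\ref{LemmaTReg}}
\label{SR}

It suffices to prove that $\omega\in H^s_\loc(\{r>\bhm\})$. Indeed, commutators of $\wh P(0)$ with radial cutoffs then map $\omega$ into $H^{s-1}$. We can thus apply~(H) to a cutoff of $\omega$ near $r=\bhm$, and~(E) to a cutoff of $\omega$ near infinity. The hypothesis of~(E) on indicial roots holds by Proposition~\ref{PropM} once $1-\frac v{2h}\leq\ell_0+\frac32$.

The local statement is an instance of the radial point estimates of Melrose \cite{MelroseSc} and Vasy \cite[\S2]{Vasy}. We give a direct proof, which uses only the standard pseudodifferential calculus and the sharp G\aa rding inequality for systems \cite{LaxNirenberg}. The latter states that $\Re(\Op(c)u,u)_{L^2}\geq-C\|u\|_{H^{s-1/2}}^2$ when $c$ is a nonnegative Hermitian matrix symbol of order $2s$, with $C$ uniform on bounded sets of symbols. Arguing in steps of at most half a derivative, we may assume that $\omega\in H_\loc^{s-1/2}$.

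\pfstep{The characteristic set.} The operator $Q=\varrho^2\wh P(0)$ has the principal symbol $q$ from~\eqref{EqKq}. On its characteristic set $\Sigma$ we have $r\leq 2\bhm$ and $\xi\neq 0$. The Hamiltonian vector field satisfies
\begin{equation}
\label{EqRHam}
  H_q\xi=-\Delta'\xi^2,\qquad\xi H_qr=\Delta\xi^2-|\eta|^2+q,
\end{equation}
where $\Delta'=2(r-\bhm)\geq 0$. In particular, $\xi H_qr<0$ on $\Sigma\cap\{r<r_+\}$.

Write the principal symbol of the first order operator $\Im Q=\frac1{2i}(Q-Q^*)$ as $\xi W$ near $\Sigma$. By~\eqref{EqCP}, the Hermitian matrix $W(\zeta)$ is $2h^{-1}\varrho^2N\xi^{-1}A(\zeta)$ plus an $h$-independent term. A point $\zeta\in\Sigma$ is a null covector whose value on the future null vector $-\pa_r$ is $-\xi$. So $\zeta(U)$ has the sign of $-\xi$, and $\xi^{-1}A(\zeta)$ is negative definite by~\eqref{EqCSub}. Since $\Sigma$ is compact modulo dilations, for small $h$ (depending on $k$ but not on $s$) we have
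\begin{equation}
\label{EqRW}
  W+(k+2)\Delta'<-1\qquad\text{on}\ \Sigma.
\end{equation}

\pfstep{The commutator.} Let $\bhm<r_1<r_+$. Let $\varphi(r)$ be smooth and nondecreasing, with $\varphi=0$ near $r=\bhm$ and $\varphi=1$ for $r\geq r_1$. Let $\pi$ be a real symbol of order $0$ which vanishes near the zero section and equals $1$ for large $|\zeta|$ in a conic neighborhood of $\Sigma$. We take its support so close to $\Sigma$ that on it $r<3\bhm$, $|\xi|\gtrsim|\zeta|$, the inequality~\eqref{EqRW} holds, and $\xi H_qr<0$ over $\supp\varphi'$. For $0\leq\eps\leq 1$, put
\[
  b_\eps=\varphi\,\pi\,|\xi|^{s-1}(1+\eps|\xi|)^{-1}.
\]
We use quantizations whose Schwartz kernels have compact support in $r>\bhm$. Let $B_\eps$ be a symmetric scalar quantization of $\xi b_\eps^2$. For $\eps>0$ it has order $2s-3$, which justifies the identity
\[
  \Im(Q\omega,B_\eps\omega)_{L^2}=\Bigl(\bigl(\tfrac i2[Q,B_\eps]+(\Im Q)B_\eps\bigr)\omega,\omega\Bigr)_{L^2}.
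\]
The operator on the right is uniformly of order $2s$. By~\eqref{EqRHam}, its principal symbol is the sum of
\[
  \xi^2b_\eps^2\Bigl(W-\Delta'\Bigl(s-\frac12-\frac{\eps|\xi|}{1+\eps|\xi|}\Bigr)\Bigr),
\]
of a nonnegative multiple of $\varphi\varphi'\xi H_qr$, and of a multiple of $H_q\pi$. The first term is at most $-\xi^2b_\eps^2$, by~\eqref{EqRW} and $s\geq-k$. The second is nonpositive. For large $|\zeta|$, the third is supported away from $\Sigma$, where $\omega$ is microlocally in $H^{s+1}$ by elliptic regularity. The sharp G\aa rding inequality and $Q\omega\in H_\loc^{s-1}$ now give
\[
  \|\Op(\xi b_\eps)\omega\|_{L^2}^2\leq|(Q\omega,B_\eps\omega)_{L^2}|+C\leq C'\|\Op(\xi b_\eps)\omega\|_{L^2}+C',
\]
with constants that depend on $\omega$ but not on $\eps$. Letting $\eps\to 0$, we get $\Op(\xi b_0)\omega\in L^2$. So $\omega$ is microlocally in $H^s$ on $\Sigma\cap\{r>r_1\}$. Since $r_1$ was arbitrary and $Q$ is elliptic off $\Sigma$, the proof is complete. \qed

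\end{document}
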